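# A short proof that pseudo-random graphs contain spanning crowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich proved that every $(n,d,\lambda)$-graph with $\lambda\le d/1000$ and $d$ large contains a spanning crown with $\lfloor n/2\rfloor$ spikes. We give a short elementary proof, which needs only $\lambda\le d/100$ and $d\ge 1000$. The main step is to find a cycle of prescribed length through a prescribed set of vertices. We do this by applying Pósa rotations to a *shortest* path through the set, in an edge-maximal counterexample. No tree-embedding theorem is used.

## 1. Introduction

An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices, with $d\geq 1$, in which every adjacency eigenvalue except the largest has absolute value at most $\lambda$. A *crown with $k$ spikes* is a cycle $C$ together with a matching of $k$ edges, each having exactly one end on $C$.

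### Previous results

Krivelevich [9] proved that if $\lambda/d\le 0.001$ and $d$ is large enough, then every $(n,d,\lambda)$-graph $G$ contains a spanning crown with $\lfloor n/2\rfloor$ spikes. He deduced that the square $G^2$ is Hamiltonian. Since these graphs are 2-connected, that corollary also follows from Fleischner's theorem [5], which does not give the crown.

Following Montgomery [11], Krivelevich sets aside sets called *matchmakers*, in which every vertex has many neighbours. If a cycle of length $\lceil n/2\rceil$ contains one matchmaker and avoids another, then Hall's theorem supplies the spikes. The difficulty is to construct this cycle. For that, [9] uses:

- the Friedman–Pippenger embedding theorem [6] with rollbacks [3], supported by a third matchmaker;
- an iterative merging of paths, with an estimate of the total length of the connections;
- the extraction of an expanding subgraph;
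- Haxell's theorem on embedding large trees [8].

Pavez-Signé [13] extended this method to bounded-degree spanning trees with many leaves.

Later, Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [4] proved that sufficiently strong expanders are Hamiltonian. One could obtain the cycle by applying their theorem to a suitable half of $G$. That route rests on a much harder proof, and their theorem is stated for an unspecified large constant. Müyesser [12] recently gave a short proof of Hamiltonicity under a mild spectral gap, for degrees at least of order $\log^3 n$.

### What is new

We give a short, direct proof of the following form of Krivelevich's theorem.

**Theorem 1.** *Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le d/100$ and $d\ge 1000$. For every integer $k$ with $n/5\le k\le n/2$, the graph $G$ contains a spanning crown with $k$ spikes. In particular, $G$ contains a spanning crown with $\lfloor n/2\rfloor$ spikes, and $G^2$ is Hamiltonian.*

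A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$. Hence the hypothesis $\lambda/d\le 0.001$ already forces $d\ge1000$. Theorem 1 therefore contains the theorem of [9], and shows that its assumption that $d$ is large can be dropped.

The new ingredient is the next theorem, whose proof replaces all four items listed above. For a vertex set $X$, let $\Gamma(X)$ be the set of all vertices that have a neighbour in $X$. This set may meet $X$.

**Theorem 2.** *Let $H$ be a graph, let $S\subseteq V(H)$ be nonempty, and let $m$ be a positive integer. Suppose that*

- **(J)** *there is an edge between any two disjoint sets of at least $m$ vertices each;*
- **(E)** *$|\Gamma(X)\cap S|\ge 3|X|$ for every $X\subseteq V(H)$ with $|X|<m$.*

*Then for every integer $\ell$ with*
$$3|S|+5m\le \ell\le |V(H)|-5m,$$
*the graph $H$ has a cycle of length $\ell$ containing every vertex of $S$.*

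Cycle lengths under condition (J), without a prescribed set, were studied by Friedman and Krivelevich [7].

Two observations drive the proof. First, (J) and (E), unlike the spectral hypothesis, survive the addition of edges. We may therefore pass to an edge-maximal counterexample, which already has a path through $S$. Second, rotations force a shortest such path to have fewer than $3|S|+m$ vertices, which leaves room to close it into a cycle. So the path never has to be assembled from short connections.

Edge-maximal counterexamples are classical in the study of Hamilton cycles (see [2]), and rotations are due to Pósa [14]. The deduction of Theorem 1 from Theorem 2 is the matchmaker argument of [9, 11, 13], and we give it in full.

## 2. Cycles through a prescribed set

This section uses no outside results. Every path has a first and a last vertex, and $|P|$ denotes the number of vertices of a path $P$.

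If $v_1\dots v_p$ is a path and $v_iv_p$ is an edge, then the *rotation* along this edge produces the path
$$v_1\dots v_i\,v_p\,v_{p-1}\dots v_{i+1}.$$
It has the same vertex set and the same first vertex. For $i=p-1$ it is the original path. Let $R(P)$ be the set of last vertices of all paths obtainable from $P$ by zero or more rotations.

**Lemma 3 (Pósa [14]).** *Let $P$ be a path in a graph and let $R=R(P)$. Then fewer than $3|R|$ vertices of $P$ lie in $R\cup\Gamma(R)$.*

*Proof.* Let $R^*$ consist of the vertices of $R$ and their neighbours along $P$. The last vertex of $P$ lies in $R$ and has at most one such neighbour, so $|R^*|<3|R|$. It suffices to show that no $y\in V(P)\setminus R^*$ lies in $\Gamma(R)$.

A rotation can change the path-neighbours of only three vertices: $v_p$, $v_{i+1}$ and $v_i$. The first two lie in $R$, and the third has a path-neighbour in $R$ before the rotation. By induction, $y$ is never one of the three, and it has the same path-neighbours in every path obtained from $P$ by rotations.

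If $y$ were adjacent to the last vertex of such a path, rotating along that edge would put a path-neighbour of $y$ in $R$. This contradicts $y\notin R^*$. ∎

**Proof of Theorem 2.** Suppose that $H$ has no cycle of length $\ell$ containing $S$. Add edges to $H$ for as long as this remains true. Conditions (J) and (E) are preserved. The resulting graph, still called $H$, is not complete, and adding any missing edge creates a cycle containing $S$. Hence **$H$ has a path containing $S$.**

*Step 1: every such path has many possible last vertices.* Let $P$ be any path containing $S$. Lemma 3 gives $|\Gamma(R(P))\cap S|<3|R(P)|$, so $|R(P)|\ge m$ by (E). Condition (J) now gives the following.

> $(*)$ If a path $P$ contains $S$, and $Z$ is a set of at least $m$ vertices outside $P$, then after some rotations the last vertex of $P$ has a neighbour in $Z$.

*Step 2: a shortest such path is short.* Let $P$ be a shortest path containing $S$, and let $R=R(P)$. Then $R\subseteq S$, since otherwise we could rotate and delete the last vertex. We have $|R|\ge m$, so by (J) fewer than $m$ vertices lie outside $R\cup\Gamma(R)$. By Lemma 3,
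$$|P|<3|R|+m\le 3|S|+m\le \ell-4m. \tag{1}$$

*Step 3: reserve a way back to the first vertex.* By (1), we can choose a set $K$ of $4m$ vertices outside $P$. Some component of $H[K]$ has at least $m$ vertices. Otherwise some union of components would have between $m$ and $2m$ vertices and no edge to the rest of $K$, contrary to (J). Apply $(*)$ to this large component and then reverse the path. We may now assume that the *first* vertex of $P$ has a neighbour $z$ in that component.

Let $B_j$ be the set of vertices at distance at most $j$ from $z$ in $H[K]$, with $B_{-1}=\emptyset$. Let $i$ be least such that $|B_i|\ge m$. There is no edge between $B_i$ and $K\setminus B_{i+1}$, so $|K\setminus B_{i+1}|<m$ by (J). Also $|B_{i-1}|<m$, and therefore $|B_{i+1}\setminus B_{i-1}|>2m$.

Thus, for some $t\in\{i,i+1\}$, the set $L$ of vertices at distance exactly $t$ from $z$ in $H[K]$ has at least $m$ elements. Note that $t+1\le|K|=4m$.

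*Step 4: extend and close.* By (1), $|P|<\ell-t-1$. Any path with at most $\ell$ vertices misses at least $|V(H)|-\ell-4m\ge m$ vertices outside $K$. So we can apply $(*)$ repeatedly with $Z=V(H)\setminus(V(P)\cup K)$, appending one vertex of $Z$ each time, until $|P|=\ell-t-1$. Throughout, $P$ contains $S$, avoids $K$ and keeps its first vertex.

Apply $(*)$ once more, with $Z=L$, so that the last vertex of $P$ has a neighbour $w\in L$. A shortest path from $w$ to $z$ in $H[K]$ has $t+1$ vertices. Together with $P$ it forms a cycle of length $\ell$ containing $S$, a contradiction. ∎

## 3. Proof of Theorem 1

We use four textbook facts.

- **Expander mixing lemma** [10, Theorem 2.11]. For vertex sets $X,Y$ in an $(n,d,\lambda)$-graph, the number $e(X,Y)$ of adjacent ordered pairs in $X\times Y$ satisfies
$$\Big|e(X,Y)-\frac dn|X||Y|\Big|\le\lambda\sqrt{|X||Y|}.$$
- **Chernoff's bound** [1, Appendix A]. For $0<\varepsilon<1$, a binomial variable with mean $\mu$ is less than $(1-\varepsilon)\mu$ with probability at most $e^{-\varepsilon^2\mu/2}$.
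- **Local Lemma** [1, Corollary 5.1.2]. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
- **Hall's theorem.** A bipartite graph has a matching covering its side $U$ if every $X\subseteq U$ has at least $|X|$ neighbours.

Put $m=\lfloor n/100\rfloor+1$. Since $n>d\ge1000$, we have $m\le0.011n$. If $|X|,|Y|\ge m$, then $\frac dn\sqrt{|X||Y|}>d/100\ge\lambda$, so $e(X,Y)>0$ by the mixing lemma. Thus $G$ satisfies (J).

**Two matchmakers.** Colour the vertices independently and uniformly with 8 colours. Let $A_v$ be the event that, for some colour, $v$ has fewer than $d/20$ neighbours of that colour. Chernoff's bound with $\mu=d/8$ and $\varepsilon=3/5$ gives
$$\Pr[A_v]\le 8e^{-9d/400}\le 8e^{-d/50}.$$
The event $A_v$ is mutually independent of all $A_u$ for which $u$ and $v$ have no common neighbour. This excludes fewer than $d^2$ events. Moreover $8e\,d^2e^{-d/50}<1$, because this expression is below $0.05$ at $d=1000$ and decreases from there. By the Local Lemma, there is a colouring in which every vertex has at least $d/20$ neighbours of each colour.

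Let $S$ be the smallest colour class and $T$ the second smallest, so that $|S|\le n/8$ and $|T|\le n/7$. We claim that
$$|\Gamma(X)\cap S|\ge3|X|\quad\text{and}\quad|\Gamma(X)\cap T|\ge3|X|\qquad\text{whenever }|X|<m. \tag{2}$$
Indeed, let $0<|X|\le n/100$, and let $Y$ be either of the two intersections. If $|Y|<3|X|$, the mixing lemma gives the contradiction
$$\frac d{20}|X|\le e(X,Y)\le\frac dn|X||Y|+\lambda\sqrt{|X||Y|}\le\frac{3+\sqrt3}{100}\,d|X|<\frac d{20}|X|.$$

**The cycle.** The graph $H=G-T$ inherits (J), and it satisfies (E) by (2). Also,
$$3|S|+5m\le0.43n\qquad\text{and}\qquad |V(H)|-5m\ge\tfrac67n-0.055n>0.8n.$$
Since $0.5n\le n-k\le0.8n$, Theorem 2 gives a cycle $C$ of length $n-k$ that contains $S$ and avoids $T$.

**The spikes.** Let $W=V(C)$ and $U=V(G)\setminus W$. Then $S\subseteq W$, $T\subseteq U$ and $|U|=k\le|W|$. We check that $|\Gamma(X)\cap W|\ge|X|$ for every $X\subseteq U$.

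If $|X|<m$, this follows from (2). If $|X|\ge m$, then $Y=W\setminus\Gamma(X)$ has fewer than $m$ vertices by (J). By (2), $Y$ has at least $|Y|$ neighbours in $T\subseteq U$, and by the definition of $Y$ none of them lies in $X$. Hence
$$|X|\le|U|-|Y|\le|W|-|Y|=|\Gamma(X)\cap W|.$$

By Hall's theorem, $U$ can be matched into $W$. This matching and $C$ form a spanning crown with $k$ spikes.

Finally, go around $C$ and insert each vertex of $U$ immediately after its partner in the matching. Consecutive vertices in the resulting cyclic order are at distance at most 2 in $G$, so they form a Hamilton cycle of $G^2$. ∎
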